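# Rectification of shape equivalences between compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape of a compact Hausdorff space records its approximations by finite complexes as a homotopy commutative diagram. The strong shape records them as a coherent diagram. Edwards and Hastings showed in 1976 that the two determine each other for metrizable spaces. We show that this fails at the first uncountable weight: two six-dimensional continua of weight $\aleph_1$ can have the same shape and different strong shapes. Shape morphisms and homotopy commutative inverse systems of finite complexes can also fail to be rectifiable. In the positive direction, we prove, with no restriction on dimension, the rational and homological forms of the assertion that a map which is a shape equivalence is a strong shape equivalence.

## 1 Introduction

**Context.** Persistent spaces can be compared by interleavings that commute up to homotopy, or by coherent ones [BL]. Lanari and Scoccola [LS] proved that, for one parameter, the resulting distances agree up to a multiplicative constant. Their argument uses that the functor $\mathsf{Ho}(\mathbf S^{\mathbf Z})\to\mathsf{Ho}(\mathbf S)^{\mathbf Z}$ is essentially surjective, full and conservative, where $\mathbf S$ is the category of spaces. They also showed that no such constant exists for two parameters, because a homotopy commutative square can have inequivalent lifts.

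Allowing arbitrary directed posets and arbitrary shifts leads to the comparison functor
$$\mathsf h:\mathsf{Ho}(\mathsf{Pro}\,\mathbf S)\longrightarrow\mathsf{Pro}(\mathsf{Ho}\,\mathbf S).$$
A compact Hausdorff space is the limit of an inverse system of finite complexes. The class of this system in the source of $\mathsf h$ is the *strong shape* of the space, and its class in the target is the *shape*.

**Problem statement.** The following comparison questions go back to Edwards and Hastings [EH].

1. Do compact spaces with the same shape have the same strong shape?
2. Is every shape morphism induced by a strong shape morphism?
3. Is every homotopy commutative inverse system of finite complexes isomorphic to a strict system?
4. Is a strong shape morphism invertible whenever it is a shape equivalence?

For sequences, and hence for metrizable spaces, the first three answers are positive [EH]. The two-parameter obstruction of [LS] disappears once arbitrary shifts are allowed, since $\mathbf R^m$ contains a cofinal sequence. We know of no earlier answer to these three questions for general compact Hausdorff spaces. Higher derived limits are known to affect additive invariants of non-compact spaces [MP], but no stable invariant can answer the first question for compact ones (Remark 3.5).

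The fourth question comes from the proper homotopy theory of Chapman and Siebenmann [CS] and is a standard open problem in shape theory [DS], even for metrizable spaces. Positive results such as [Me, Theorem 3.9] use a bound on dimension, as does the persistent Whitehead theorem of [LS].

**Contributions.** Our first theorem answers Questions 1–3.

**Theorem A.**

1. *There are connected compact Hausdorff spaces of dimension $6$ and weight $\aleph_1$, both limits of simply connected finite complexes, that have the same shape and different strong shapes. No shape equivalence between them is induced by a strong shape morphism.*
2. *There is an inverse system of finite complexes in $\mathsf{Ho}\,\mathbf S$, of cardinality $\aleph_2$, that is not isomorphic to $\mathsf hZ$ for any pro-space $Z$.*

The weight in (1) is the least possible, by [EH]. The proof starts from two lifts of one square, as in [LS]. We spread copies of each lift over an inverse system so that no shift can remove all of them. The construction resembles the star construction of Overton and Segal [OS], and the cardinality argument is that of Kuratowski [Ku]. For an additive analogue over large rings, see [CKN].

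Our second theorem concerns Question 4. We write $\Gamma(Y;L)$ for the cohomology spectrum of $Y$ with coefficients in a local system of spectra $L$; see Section 2.2. No boundedness or finite generation is assumed of $L$.

**Theorem B.** *Let $f:X\to Y$ be a strong shape morphism of compact Hausdorff spaces, for instance a continuous map, and assume that $f$ is a shape equivalence.*

1. *For every local system $L$ on $Y$, the map $f^*:\Gamma(Y;L)\to\Gamma(X;L)$ is an isomorphism on integral homology and on every Morava $K$-theory. It is an equivalence if $L$ is a local system of chain complexes or of $E(n)$-local spectra.*
2. *The same map is an equivalence for every $L$ pulled back from a space whose loop spaces are stably wedges of spheres.*
3. *For every simply connected rational space $K$, the map $\operatorname{Map}(Y,K)\to\operatorname{Map}(X,K)$ is a weak equivalence.*

Question 4 asks for (3) with $K$ arbitrary, and we do not prove this; see Remark 4.6. Induction over skeleta or Postnikov towers does not give Theorem B, because it need not converge in infinite dimensions. Instead, we express the obstruction as a long product of operators and use compactness to show that these operators satisfy a polynomial identity.

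**Structure of the paper.** Section 2 collects the facts we use about pro-spaces and local systems. Section 3 proves Theorem A. Section 4, which is independent of Section 3, proves Theorem B.

## 2 Background and conventions

### 2.1 Pro-spaces and shape

A **pro-space** is an inverse system of spaces indexed by a directed poset. The category $\mathsf{Ho}(\mathsf{Pro}\,\mathbf S)$ is obtained by inverting levelwise equivalences. If a compact Hausdorff space is the limit of compact polyhedra $X_\lambda$, then $(X_\lambda)$ represents both its shape and its strong shape [MS, Ma]. We use the same letter for the space and the system, and set $\operatorname{Map}(X,K)=\operatorname{hocolim}\operatorname{Map}(X_\lambda,K)$.

Up to isomorphism, a strong shape morphism of compact spaces is a natural transformation $f_\lambda:X_\lambda\to Y_\lambda$ between systems of spaces with the homotopy types of finite complexes [Lu, Proposition 5.3.5.15]. By Morita's lemma [MS, Chapter II, §2.2], it is a shape equivalence if and only if for every $\lambda$ there are $\mu\ge\lambda$ and $g:Y_\mu\to X_\lambda$ with
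$$gf_\mu\simeq p,\qquad f_\lambda g\simeq q, \tag{2.1}$$
where $p$ and $q$ are the structure maps of $X$ and $Y$.

For a commutative ring $R$, let $C^*(X;R)=\operatorname{colim}C^*(X_\lambda;R)$ be the colimit of the singular cochain algebras. Its cohomology $H^*(X;R)$ depends only on $\mathsf hX$. The functor $C^*$ sends levelwise equivalences to quasi-isomorphisms, so a strong shape morphism induces a morphism in the homotopy category of differential graded algebras. If the strong shape morphism is a shape equivalence, the induced morphism is an isomorphism on cohomology. The two cochain algebras are then connected by quasi-isomorphisms.

### 2.2 Local systems

A **local system** on a space $K$ is a functor from the $\infty$-groupoid $K$ to spectra, and $\Gamma(K;L)$ denotes its limit. Chain complexes are identified with $H\mathbb Z$-modules. We use three standard facts [ABG].

- If $K$ has the homotopy type of a finite complex, then $\Gamma(K;-)$ preserves colimits. In particular, it commutes with smashing with a spectrum.
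- Pullback along a map $j$ has a left adjoint $j_!$, which satisfies base change and the projection formula, compatibly. The objects $i_!\mathbb S$, for points $i:*\to K$, generate all local systems under colimits and shifts.
- A homotopy between maps $h,h':W\to K$ gives a monoidal natural equivalence $h^*\simeq h'^*$, called **transport**. It carries $h^*\beta$ to $h'^*\beta$ for every $\beta\in\pi_*\Gamma(K;L)$.

A local system on a compact space $Y$ consists of a map $Y_{\lambda}\to K$, for some $\lambda$, and a local system $L$ on $K$. We omit pullbacks from the notation and set $\Gamma(Y;L)=\operatorname{colim}_{\mu\ge\lambda}\Gamma(Y_\mu;L)$.

## 3 Isomorphisms in $\mathsf{Ho}(\mathsf{Pro}\,\mathbf S)$ and in $\mathsf{Pro}(\mathsf{Ho}\,\mathbf S)$

We first turn cubical diagrams into inverse systems. Applying the construction to squares gives the first part of Theorem A, and applying it to a three-dimensional cube gives the second.

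### 3.1 Spreading a cube

Fix $m\ge1$ and disjoint sets $I_1,\dots,I_m$ with $|I_t|=\aleph_{m-t}$. Put $I_t^+=I_t\sqcup\{\infty\}$. For a finite set $S\subseteq\bigsqcup_tI_t$, let $r_S$ be the self-map of $\prod_tI_t^+$ that replaces each coordinate outside $S$ by $\infty$. Its image $S^+$ is finite.

An **$m$-cube** $A$ in a category consists of objects $A_R$, for $R\subseteq\{1,\dots,m\}$, and functorial maps $A_R\to A_{R'}$ for $R'\subseteq R$. For $\mathbf i\in\prod_t I_t^+$, write $A(\mathbf i)=A_{\{t\,:\,i_t\ne\infty\}}$.

**Definition 3.1.** Let $A$ be an $m$-cube in a category with finite coproducts. Its **spread** is the inverse system
$$\widehat A_S=\coprod_{\mathbf i\in S^+}A(\mathbf i).$$
For $S\subseteq S'$, the structure map $\widehat A_{S'}\to\widehat A_S$ is given on the summand $A(\mathbf i)$ by the map $A(\mathbf i)\to A(r_S\mathbf i)$ of the cube.

This is functorial because $r_Sr_{S'}=r_S$. The index set has cardinality $\aleph_{m-1}$.

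Suppose that $A$ is a cube of spaces, pointed or not, and strict or homotopy commutative. A class $c\in H^*(\widehat A)$ has a **value** $c(\mathbf i)\in H^*(A(\mathbf i))$ at each $\mathbf i$, obtained by restricting to that summand at any large enough stage. Choose a stage $S$ at which $c$ is defined, and call it the **support** of $c$. The next lemma is immediate from the definition of the structure maps.

**Lemma 3.2.** *Let $\mathbf i'$ be obtained from $\mathbf i$ by replacing a coordinate outside the support of $c$ by $\infty$. Then $c(\mathbf i)$ is the pullback of $c(\mathbf i')$.* ∎

### 3.2 Same shape and different strong shape

Our invariant asks whether a family of Massey products vanishes uniformly, a condition familiar from the study of formality [DGMS].

Let $C$ be a differential graded algebra, possibly without unit, with $H^5(C)=0$. Let $v\in H^3(C)$. Choose a cocycle $\bar v$ representing $v$. For each $u\in H^2(C)$, choose a representing cocycle $\bar u$ and cochains $a_u,b_u$ with $da_u=\bar u\bar v$ and $db_u=\bar v\bar u$. Set
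$$M_v(u,u')=[\,a_u\bar u'-\bar u\,b_{u'}\,]\in H^6(C).$$
Call $v$ **Massey trivial** if there are functions $\phi,\psi:H^2(C)\to H^4(C)$ such that
$$M_v(u,u')=\phi(u)\,u'+u\,\psi(u')\qquad\text{for all }u,u'.$$

**Lemma 3.3.** *Massey triviality does not depend on the choices. It is preserved and reflected by algebra maps that are isomorphisms on cohomology in positive degrees.*

*Proof.* Changing $a_u$ and $b_u$ by cocycles changes $M_v$ by a function of the displayed form.

If $\bar v$ is changed by $de$, add $\bar ue$ to $a_u$ and $e\bar u$ to $b_u$. This leaves $M_v$ unchanged.

If each $\bar u$ is changed by $dc_u$, add $c_u\bar v$ to $a_u$ and $-\bar vc_u$ to $b_u$. The cocycle defining $M_v(u,u')$ then changes by
$$d\big(a_uc_{u'}-c_ub_{u'}+c_u\bar vc_{u'}\big).$$

For the last assertion, make the choices in the source and use their images in the target. ∎

Write $S^3=D_+\cup D_-$ as a union of hemispheres, with base point on the equator $S^2$. Define a strictly commutative square $A$ of pointed spaces by
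$$
\begin{array}{ccc}
A_{12}=S^2\times S^2\times S^2&\xrightarrow{\ (x,y,z)\mapsto(y,z)\ }&A_2=S^2\times D_-\\[2pt]
{\scriptstyle (x,y,z)\mapsto(x,z)}\big\downarrow&&\big\downarrow{\scriptstyle (y,z)\mapsto z}\\[2pt]
A_1=S^2\times D_+&\xrightarrow{\ (x,z)\mapsto z\ }&A_\emptyset=S^3.
\end{array}
$$
Let $B$ be the square with the same spaces, in which $z$ is replaced by the base point in the value of each map. Corresponding maps of $A$ and $B$ are pointed homotopic, because the hemispheres are contractible.

Form the spreads in pointed spaces, so that the coproducts are wedges. Then $\widehat A$ and $\widehat B$ are the same inverse system in the homotopy category. Both have $H^5=0$. We use rational coefficients in the rest of this subsection.

**Proposition 3.4.** *Every class in $H^3(\widehat B)$ is Massey trivial, and some class in $H^3(\widehat A)$ is not.*

*Proof.* We may use cochains relative to the base point. Restriction to the wedge summands gives quasi-isomorphisms
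$$C^*(\widehat A_S,*)\longrightarrow\prod_{\mathbf i\in S^+}C^*(A(\mathbf i),*),$$
natural in $S$. By Lemma 3.3 we can work in the colimit $D(A)$ of the targets. Its elements are the families of cochains $c(\mathbf i)\in C^*(A(\mathbf i),*)$ such that, for some finite $S$, each $c(\mathbf i)$ is the pullback of $c(r_S\mathbf i)$. Products are taken componentwise. Define $D(B)$ in the same way.

In $B$, the maps from the other vertices to $B_\emptyset$ are constant. Hence $D(B)$ is a product of algebras $C^*(S^3,*)\times D'$. All of $H^3$ lies in the first factor and all of $H^2$ lies in the second. We can therefore take $a_u=b_u=0$, which proves the first claim.

For $A$, choose relative cocycles $\sigma$ and $\nu$ generating $H^2(S^2)$ and $H^3(S^3)$. Choose relative cochains $\tau_\pm$ on $D_\pm$ with $d\tau_\pm=\nu|_{D_\pm}$. By Mayer–Vietoris, the restriction of $\tau_+-\tau_-$ to the equator generates $H^2(S^2)$.

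Let $\bar v$ be $z^*\nu$ on every summand. For $i\in I_1$ and $j\in I_2$, define
$$
\begin{aligned}
\bar u_i&=x^*\sigma,& a_i&=x^*\sigma\cdot z^*\tau_+&&\text{on the summands with first coordinate }i,\\
\bar u_j&=y^*\sigma,& b_j&=z^*\tau_-\cdot y^*\sigma&&\text{on the summands with second coordinate }j,
\end{aligned}
$$
and let these be zero on all other summands. They belong to $D(A)$, with $S=\{i\}$ and $S=\{j\}$ respectively. They satisfy $da_i=\bar u_i\bar v$ and $db_j=\bar v\bar u_j$. With these choices, the value of $M_v(u_i,u_j)$ at $(i,j)$ is
$$[\,x^*\sigma\cdot z^*(\tau_+-\tau_-)\cdot y^*\sigma\,]\ne0\quad\text{in }H^6(S^2\times S^2\times S^2). \tag{3.1}$$

Suppose that $M_v(u_i,u_j)=\phi_iu_j+u_i\psi_j$ for all $i$ and $j$, with $\phi_i,\psi_j\in H^4(\widehat A)$. Since $I_2$ is countable and $I_1$ is not, some $i\in I_1$ lies outside the supports of all the $\psi_j$. Choose $j\in I_2$ outside the support of $\phi_i$.

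By Lemma 3.2, the values of $\phi_i$ and $\psi_j$ at $(i,j)$ are pulled back from $H^4(A_1)=0$ and $H^4(A_2)=0$. So $M_v(u_i,u_j)$ vanishes at $(i,j)$, contradicting (3.1). ∎

### 3.3 A system that cannot be rectified

Now take $m=3$. Define a cube $T$ in the unpointed homotopy category by letting $T_{123}\to T_{12}\to T_1\to T_\emptyset$ be the cofiber sequence
$$S^1\xrightarrow{\ 2\ }S^1\longrightarrow\mathbb{RP}^2\longrightarrow S^2,$$
and letting the other four vertices be points. Consecutive maps in the sequence have null composite, so $T$ commutes up to homotopy. Form $\widehat T$ using disjoint unions.

The cube $T$ cannot be rectified because of a Toda bracket. The following proof shows that this obstruction survives every reindexing of $\widehat T$.

**Theorem A.**

1. *There are connected compact Hausdorff spaces of dimension $6$ and weight $\aleph_1$, both limits of simply connected finite complexes, that have the same shape and different strong shapes. No shape equivalence between them is induced by a strong shape morphism.*
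2. *There is an inverse system of finite complexes in $\mathsf{Ho}\,\mathbf S$, of cardinality $\aleph_2$, that is not isomorphic to $\mathsf hZ$ for any pro-space $Z$.*

*Proof.* (1) Take $X=\lim\widehat A$ and $Y=\lim\widehat B$. Each is a limit of $\aleph_1$ simply connected compact polyhedra of dimension at most $6$. Each contains $(S^2)^3$ and has $H^2$ of uncountable dimension. This gives the stated dimension and weight.

The two systems agree in the homotopy category, so $X$ and $Y$ have the same shape. By Lemma 3.3 and Proposition 3.4, their cochain algebras are not connected by quasi-isomorphisms. Both remaining claims follow from Section 2.1.

(2) Suppose that $\mathsf hZ\cong\widehat T$. This identifies the cohomology of $Z$ with that of $\widehat T$, compatibly with products, reduction modulo $2$ and Bocksteins. Let $C=C^*(Z;\mathbb Z)$.

For $i\in I_t$, let $e_i\in H^0$ be the indicator of the summands whose $t$th coordinate is $i$. A $0$-cocycle is constant on path components, so $e_i$ is a central idempotent of $C$. Let $v\in H^2$ be the class coming from the generator of $\widehat T_\emptyset=S^2$, and choose a cocycle $\bar v$ for it.

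For $i\in I_1$, $j\in I_2$ and $l\in I_3$ we have $2e_iv=e_jv=e_lv=0$, as one sees at the stages $\{i\}$, $\{j\}$ and $\{l\}$. Choose $1$-cochains with
$$dc_i=2e_i\bar v,\qquad dc_j=e_j\bar v,\qquad dc_l=e_l\bar v.$$
They define integral classes
$$f_{ij}=[e_jc_i-2e_ic_j],\qquad f_{il}=[e_lc_i-2e_ic_l],\qquad g_{jl}=[e_jc_l-e_lc_j],$$
which satisfy
$$e_lf_{ij}-e_jf_{il}=2e_ig_{jl}. \tag{3.2}$$
They also define classes $y_i=[c_i\bmod2]$, whose integral Bocksteins are $e_iv$.

Using the cardinalities of $I_1$, $I_2$ and $I_3$, choose in turn:

- $i\in I_1$ outside the supports of all the classes $g_{j'l'}$;
- $j\in I_2$ outside the supports of $y_i$ and of all the classes $f_{il'}$ with $l'\in I_3$;
- $l\in I_3$ outside the support of $f_{ij}$.

By Lemma 3.2, the values of $g_{jl}$ and $f_{il}$ at $(i,j,l)$ are pulled back from the points $T_{23}$ and $T_{13}$. By (3.2), $f_{ij}$ therefore vanishes at $(i,j,l)$. This value is the pullback of $f_{ij}(i,j,\infty)$ along a map of degree $2$, so $f_{ij}(i,j,\infty)=0$. Reducing modulo $2$ gives $y_i(i,j,\infty)=0$.

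On the other hand, $y_i(i,\infty,\infty)$ generates $H^1(\mathbb{RP}^2;\mathbb Z/2)$, because its Bockstein is nonzero. By Lemma 3.2, $y_i(i,j,\infty)$ is the restriction of this generator to $S^1\subseteq\mathbb{RP}^2$. That restriction is nonzero, a contradiction. ∎

**Remark 3.5.** The proof of (1) must use unstable information. The shape of a compact space $X$ determines the homology theory $F\mapsto\operatorname{colim}[\Sigma^\infty_+X_\lambda,F]$ on finite spectra. By Adams' representability theorem [Ad] and duality, it therefore determines the pro-spectrum $\Sigma_+^\infty X$ up to equivalence.

## 4 Shape equivalences and local coefficients

Fix a shape equivalence $f:X\to Y$, given by a natural transformation as in Section 2.1, and a map $Y_\lambda\to K$. All local systems in this section are defined on $K$.

The map $f^*$ is injective on $\pi_*\Gamma(-;L)$. Indeed, by (2.1), a class killed by $f^*$ at one stage is killed by a later structure map of $Y$. The issue is surjectivity.

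### 4.1 The obstruction as a product

Starting from any index above $\lambda$, use (2.1) to choose an increasing sequence of indices, which we rename $0,1,2,\dots$. We obtain maps $g_n:Y_{n+1}\to X_n$ and homotopies $p\simeq g_nf_{n+1}$ and $f_ng_n\simeq q$. Set
$$H(L)=\operatorname{colim}_n\pi_*\Gamma(X_n;L),\qquad G=\operatorname{colim}_n\pi_1\operatorname{Map}(X_n,K),$$
where the mapping spaces are based at the given maps. Let $H_n(L)$ and $H_n^Y(L)$ be the images in $H(L)$ of $\pi_*\Gamma(X_n;L)$ and $\pi_*\Gamma(Y_n;L)$.

Transport makes $G$ act on $H(L)$. The action is natural in $L$ and is diagonal on products $H(L)\times H(L')\to H(L\wedge L')$.

The chosen homotopies form a loop
$$f_np\ \simeq\ f_ng_nf_{n+1}\ \simeq\ qf_{n+1}=f_np$$
in $\operatorname{Map}(X_{n+1},Y_n)$. Let $t_n\in G$ be its image.

**Lemma 4.1.** *The elements $t_n^{\pm1}$ preserve $H_N$ for $N\ge n+1$ and fix $H_n^Y$ pointwise. Moreover, $t_nH_n\subseteq H^Y_{n+1}$.*

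*Proof.* The first claim holds because the loop is defined on $X_{n+1}$. The second holds because it is a loop of maps to $Y_n$.

For the third, take $\beta\in\pi_*\Gamma(X_n;L)$. Transport $g_n^*\beta$ along $f_ng_n\simeq q$ to obtain a class $\eta\in\pi_*\Gamma(Y_{n+1};L)$. Transport along the first half of the loop carries $p^*\beta$ to $f_{n+1}^*g_n^*\beta$. Transport along the second half carries this to $f_{n+1}^*\eta$. ∎

Define
$$c_n=t_nt_{n-1}\cdots t_0,\qquad s_n=c_n^{-1}t_{n+1}c_n,\qquad x_n=s_n^{-1}-1\in\mathbb Z[G].$$
Lemma 4.1 gives $c_nH_n=t_nH_n\subseteq H_{n+1}^Y$, and $t_{n+1}$ fixes $H^Y_{n+1}$ pointwise. Hence, for every local system,
$$x_nH_n=0,\qquad x_nH_{n+2}\subseteq H_{n+2}. \tag{4.1}$$

**Lemma 4.2.** *Let $\beta\in H_0(L)$, and put $\alpha=t_0^{-1}\beta\in H_1(L)$. If $x_N\cdots x_1x_0\alpha=0$ for some $N$, then $\beta$ is in the image of $f^*$.*

*Proof.* Put $\beta_n=c_n^{-1}\beta\in H_{n+1}$. Since $c_{n+1}=c_ns_n$, we have $\beta_{n+1}-\beta_n=x_n\beta_n$. For $n\ge1$ this equals $x_n(\beta_n-\beta_{n-1})$, by (4.1). Therefore
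$$\beta_{N+1}-\beta_N=x_N\cdots x_1x_0\alpha=0.$$
It follows that $\beta_{N+1}\in H_{N+1}$, and so $\beta=c_{N+1}\beta_{N+1}\in H^Y_{N+2}$. ∎

### 4.2 A polynomial identity

Call an $A_\infty$ ring spectrum $E$ **admissible** if it is homotopy commutative or is a Morava $K$-theory at the prime $2$. Morava $K$-theories admit $A_\infty$ structures [An] and are homotopy commutative at odd primes. At $2$, their cup products satisfy
$$ab+ba=v_n\,Q(a)\,Q(b) \tag{4.2}$$
for an operation $Q$ with $Q^2=0$ [St]. An $E$-module is **free** if it is a sum of shifts of $E$.

The counting argument in the next proof is due to Regev [Re].

**Lemma 4.3.** *Let $E$ be admissible and let $P$ be a free $E$-module of finite rank. There are $N\ge1$ and integers $(k_\sigma)_{\sigma\in\Sigma_N}$, with greatest common divisor $1$, such that*
$$\sum_{\sigma}k_\sigma\, z_{\sigma(N)}\cdots z_{\sigma(1)}=0$$
*for every space $F$ and all homotopy classes $z_1,\dots,z_N$ of $E$-linear endomorphisms of the constant local system $P$ on $F$.*

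*Proof.* Let $r$ be the rank of $P$. Each $z_n$ is an $r\times r$ matrix over $E^*(F)$, and the degrees of its entries depend only on $P$. Each entry of $z_{\sigma(N)}\cdots z_{\sigma(1)}$ is a signed sum of products that contain one entry from each $z_n$.

If $E$ is homotopy commutative, reorder each product so that its factors come from $z_1,\dots,z_N$, in this order. There are $r^{2N}$ such ordered monomials. Recording their coefficients in all $r^2$ positions defines a homomorphism
$$\mathbb Z[\Sigma_N]\to\mathbb Z^{\,r^{2N+2}}$$
that does not depend on $F$ or on the $z_n$. If $N!>r^{2N+2}$, its kernel is a nonzero direct summand. The kernel therefore contains a vector whose coordinates have greatest common divisor $1$.

In the remaining case, reorder using (4.2). Each factor of an ordered monomial may now carry one $Q$, and the power of $v_n$ is determined by the number of $Q$'s. The same argument applies once $N!>2^Nr^{2N+2}$. ∎

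### 4.3 Vanishing of the obstruction

**Proposition 4.4.** *Let $E$ be admissible, and assume that $E\wedge\Sigma^\infty_+\Omega_kK$ is a free $E$-module for every $k\in K$. Then $f^*:\Gamma(Y;L)\to\Gamma(X;L)$ is an isomorphism on $E$-homology for every local system $L$ on $K$.*

*Proof.* We must show that $f^*$ is an equivalence with coefficients in $E\wedge L$. Both sides preserve colimits in $L$, so it suffices to treat the coefficient system $\mathcal A=i_!E$, for a point $i:*\to K$.

Take a class on $X$, and start the sequence of Section 4.1 at a stage where the class is defined. By Lemma 4.2, it is enough to show that every $\alpha\in H_1(\mathcal A)$ is killed by $x_N\cdots x_1x_0$ for some $N$. Let $G'\subseteq G$ be generated by $s_1,s_2,\dots$. By (4.1), $G'$ fixes $\alpha$.

*Step 1: separating the first operator.* Let $\mathcal M$ be the local system $k\mapsto\Sigma^\infty_+\Omega_kK$, and let $\mu:\mathcal M\wedge\mathcal A\to\mathcal A$ be the monodromy action. The element $s_0^{-1}$ is represented by a section of the free loop fibration of $K$ over $X_2$. It thus defines a class $\omega\in H_2(\mathcal M)$ with $\mu(\omega\times\alpha)=s_0^{-1}\alpha$.

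Put $\xi=\omega\times\alpha\in H_2(\mathcal M\wedge\mathcal A)$. Since $x_1\alpha=0$ and $\mu$ commutes with $G$, we have
$$x_N\cdots x_1x_0\alpha=\mu(x_N\cdots x_1\xi)\qquad(N\ge1).$$
We will show that $x_N\cdots x_1\xi=0$ for some $N$. Write $V=\mathbb Z[G']\,\xi$.

*Step 2: $V$ lies in a summand of finite rank.* The projection formula gives
$$\mathcal M\wedge\mathcal A\simeq i_!W,\qquad W=i^*\mathcal M\wedge E.$$
The module $W$ is free by assumption. The functor $H$ preserves direct sums, because the $X_n$ are finite. Hence there is a projection $\epsilon$ of $W$ onto a free summand $P$ of finite rank such that $i_!\epsilon$ fixes $\xi$. Since $i_!\epsilon$ is a map of local systems on $K$, it commutes with $G$. It therefore fixes every element of $V$.

Take $N$ and $(k_\sigma)$ as in Lemma 4.3 for this module $P$.

*Step 3: the operators act on $V$ through matrices.* Let $j:F\to X_{N+2}$ be the homotopy fiber of $X_{N+2}\to K$ over the point $i$. By base change, the pullback of $\mathcal M\wedge\mathcal A$ to $X_{N+2}$ is $j_!W$, where $W$ now denotes the constant local system on $F$. Applying $j_!$ makes the endomorphism ring of this constant local system act on $H(\mathcal M\wedge\mathcal A)$. Under this action, $\epsilon$ acts as $i_!\epsilon$.

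Let $1\le n\le N$. Transport along $s_n^{-1}$ is an automorphism $\theta_n$ of $\mathcal M$ over $X_{N+2}$. Pulling it back to $F$ and smashing with $E$ gives an automorphism $\widetilde\theta_n$ of $W$. By naturality of the projection formula, $\widetilde\theta_n$ acts as $\theta_n\wedge\mathsf{id}_{\mathcal A}$.

Because $G'$ fixes $\alpha$, every element of $V$ has the form $\omega'\times\alpha$, and
$$(\theta_n\wedge\mathsf{id})(\omega'\times\alpha)=(s_n^{-1}\omega')\times\alpha=s_n^{-1}(\omega'\times\alpha).$$
Together with Step 2, this shows that $\epsilon(\widetilde\theta_n-1)\epsilon$ acts on $V$ as $x_n$. These elements are endomorphisms of the constant local system $P$. The identity of Lemma 4.3 therefore holds for the operators $x_1,\dots,x_N$ on $V$, substituted in any order.

*Step 4: only one ordering survives.* By (4.1), we have $x_n\cdots x_1\xi\in H_{n+2}$ for every $n\ge0$. Let $\sigma\neq\mathsf{id}$, and let $n+1$ be the first index that it moves. Then $\sigma(n+1)\ge n+2$, so $x_{\sigma(n+1)}$ kills $x_n\cdots x_1\xi$. Hence
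$$x_{\sigma(N)}\cdots x_{\sigma(1)}\xi=0\qquad\text{for }\sigma\ne\mathsf{id}.$$

For $\tau\in\Sigma_N$, substitute $z_n=x_{\tau^{-1}(n)}$ in the identity and apply it to $\xi$. Only the term $\sigma=\tau$ remains, which gives $k_\tau\,x_N\cdots x_1\xi=0$. The $k_\tau$ have greatest common divisor $1$, so $x_N\cdots x_1\xi=0$. ∎

**Theorem B.** *Let $f:X\to Y$ be a strong shape morphism of compact Hausdorff spaces that is a shape equivalence.*

1. *For every local system $L$ on $Y$, the map $f^*:\Gamma(Y;L)\to\Gamma(X;L)$ is an isomorphism on integral homology and on every Morava $K$-theory. It is an equivalence if $L$ is a local system of chain complexes or of $E(n)$-local spectra.*
2. *The same map is an equivalence for every $L$ pulled back from a space whose loop spaces are stably wedges of spheres.*
3. *For every simply connected rational space $K$, the map $\operatorname{Map}(Y,K)\to\operatorname{Map}(X,K)$ is a weak equivalence.*

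*Proof.* (1) Let $C$ be the cofiber of $f^*$. Every module over $H\mathbb Q$, $H\mathbb F_p$ or $K(n)$ is free, so Proposition 4.4 shows that $C$ is acyclic for all these theories. Hence also $H\mathbb Z\wedge C=0$.

If $L$ consists of chain complexes, then $C$ is an $H\mathbb Z$-module. It is thus a retract of $H\mathbb Z\wedge C$, and vanishes. If $L$ consists of $E(n)$-local spectra, then $C$ is $E(n)$-local, since this localization is smashing. An $E(n)$-local spectrum that is acyclic for $K(0),\dots,K(n)$ vanishes [Ra].

(2) Apply Proposition 4.4 with $E=\mathbb S$.

(3) The map is a bijection on components, because $f$ is a shape equivalence. The loop space of $\operatorname{Map}(Y,K)$ at a given map is the space of sections over $Y$ of the free loop fibration of $K$, and likewise for $X$. By (1), it suffices to identify this fibration with $\Omega^\infty\mathcal E$ for a local system of chain complexes $\mathcal E$.

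Traversing loops twice defines an endomorphism $\psi$ of the local system $k\mapsto H\mathbb Q\wedge\Sigma^\infty_+\Omega_kK$. By the Milnor–Moore and Poincaré–Birkhoff–Witt theorems [MM],
$$H_*(\Omega_kK;\mathbb Q)\cong\bigoplus_{d\ge0}\operatorname{Sym}^d(\pi_*\Omega_kK).$$
Here $\psi$ acts on the $d$th summand by $2^d$, and the Hurewicz map is an isomorphism onto the summand $d=1$.

Let $\mathcal E$ be the telescope of the maps $\psi-2^d$ for $d=0,2,3,4,\dots$. Exactly the summand $d=1$ survives in this telescope. The fiberwise Hurewicz map $\Omega_kK\to\Omega^\infty\mathcal E(k)$ is therefore an equivalence. ∎

Compactness cannot be dropped from (1), even for ordinary local coefficients in degree zero. The following example is a version for inverse sequences of one due to Heller [He].

**Example 4.5.** Let $U_n\subseteq U_n'$ be the groups of finitely supported permutations of $\{n+1,n+2,\dots\}$ and of $\{0,n+1,n+2,\dots\}$. Conjugation by the transposition $(0\;\;n{+}1)\in U'_n$ carries $U'_{n+1}$ onto $U_n$ and fixes $U_{n+1}$ pointwise. Thus the maps $BU_n\to BU'_n$ satisfy (2.1). In the permutation module $\mathbb Z[\mathbb N]$, however, the basis vector $0$ is invariant under every $U_n$ and under no $U_n'$.

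**Remark 4.6.** Theorem B settles the rational and homological forms of Question 4.7 below, but not the question itself. Two things are missing. Step 2 of Proposition 4.4 needs finite direct summands, and the suspension spectrum of the loop space of a finite complex can be infinite and indecomposable [Hu]. Also, the passage from local coefficients to mapping spaces in (3) uses that rational loop spaces are naturally infinite loop spaces.

**Question 4.7** ([CS, DS]). Let $f:X\to Y$ be a map of compact metric spaces that is a shape equivalence. Is $\operatorname{Map}(Y,K)\to\operatorname{Map}(X,K)$ a weak equivalence for every CW-complex $K$?
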